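\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{main}{Main theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{rema}[prop]{Remark}
\newtheorem*{remn}{Remark on notation}

\def\LD#1#2{{#1}\lceil{#2}\rceil}
\newcommand{\s}[1]{\sigma_{#1}}
\newcommand{\inv}{^{-1}}
\newcommand{\Bi}{B_\infty}
\newcommand{\Bs}{B_\bullet}
\newcommand{\Bh}{\widehat B}
\newcommand{\cA}{\mathcal A}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coRP}{\mathsf{coRP}}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\NN}{\mathbf N}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ct}{\boldsymbol t}
\newcommand{\act}{\mathbin{\scriptscriptstyle\bullet}}
\let\le=\leqslant
\let\ge=\geqslant

\begin{document}

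\title{Self-distributivity in randomized polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the word problem for the law $x(yz)=(xy)(xz)$, in any number of variables, can be solved in randomized polynomial time with one-sided error. The best previous bound was exponential. The same holds for the augmented self-distributivity laws, which govern special parenthesized braids, and for the problem of recognizing special braids. The proof embeds free self-distributive systems in an extension of Artin's group~$\Bi$ by a free group, and then uses a deformation of the Lawrence--Krammer representation.
\end{abstract}

\maketitle

This paper is about the cost of deciding whether an identity follows from the left self-distributivity law
\begin{equation}\tag{LD}
\LD x{\LD yz}=\LD{\LD xy}{\LD xz}.
\end{equation}
That question is at the origin of the theory of orderable braids. For terms in one variable, Laver \cite{Lav} proved it decidable under a large cardinal assumption. Dehornoy \cite{Dfb} removed the assumption by realizing the free system inside Artin's braid group~$\Bi$, and he also treated terms in several variables \cite{Dch, Dgd}. In \cite{Dpb} he extended the braid operation to the group~$\Bs$ of parenthesized braids. There it comes with a second operation, and it leads to a presentation, to canonical decompositions and to an ordering of~$\Bs$.

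These results give algorithms, but slow ones. The braid word attached to $\LD t{t'}$ contains two copies of the word attached to~$t$, so a term with $\ell$ leaves may produce a word of length $2^{\ell-1}-1$. Fast solutions of the braid word problem, such as the recent one in \cite{BeS}, do not help with a word that is too long to be written down. As far as we know, no subexponential bound has been established, even for one variable. We prove the following.

\begin{main}
Each of the following problems belongs to $\coRP$:

(i) deciding whether two terms, in any number of variables, are equivalent modulo the law \textup{(LD)};

(ii) deciding whether two terms in two operations are equivalent modulo the augmented self-distributivity laws and, in particular, whether they define the same special parenthesized braid;

(iii) deciding whether a braid word represents a special braid.
\end{main}

So, in each case, there is a polynomial time algorithm using random bits that always accepts a positive instance and rejects a negative one with probability at least~$1/2$. Repeating it $k$ times brings the error down to $2^{-k}$. In~(i) the terms may even be given by circuits, that is, with shared subterms.

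The starting point is that the braid of a term, long as it may be, has few strands and a short recursive description. Such a description can be evaluated in a faithful linear representation, and the results can be compared by polynomial identity testing. This is how the compressed word problem of a fixed linear group is solved in \cite{LoS, Loh}. The representation we use is that of Lawrence and Krammer, proved faithful in \cite{Big, Kra}. This observation is enough for one variable.

Several variables require more, because braids only see the shape of a term and group conjugacy does not see the rest (Example~\ref{X:Rack}). We adjoin to~$\Bi$ one generator for each variable and prove that the resulting group separates inequivalent terms. The idea of adjoining generators comes from Dehornoy's charged braids \cite{Dch}. Our variant is chosen so that the new generators can be replaced with powers of a Dehn twist, and then with generic polynomials in the matrix of that twist.

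The result falls short of a full answer in two respects. The algorithms are not deterministic, and they decide equality but not the ordering of the free system. We return to both points in Section~\ref{S:Questions}.

\begin{remn}
As in \cite{Dpb}, the self-distributive operation is written $\LD xy$, and $\partial$ is the endomorphism of~$\Bi$ that maps $\s i$ to~$\s{i+1}$. The group $B_n$ is the subgroup generated by $\s1,\dots,\s{n-1}$. We write $\NN$ for the set of positive integers. In the input of an algorithm, the index of a letter~$\s i$ is written in unary.
\end{remn}

\section{Terms and braids}\label{S:Background}

We collect here the classical results that will be used.

\subsection{Terms}

An {\it LD-system} is a set with a binary operation that obeys (LD). A {\it term} is either one of the variables $x_1,x_2,\dots$, or an expression $\LD ab$ where $a,b$ are terms. We write $t\equiv t'$ when $t$ and~$t'$ are equivalent modulo~(LD). The {\it height} of a variable is~$0$, and the height of $\LD ab$ exceeds the larger of the heights of $a$ and~$b$ by one. The {\it skeleton} $t^\dag$ of~$t$ is obtained by replacing every variable with~$x_1$.

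We call $t'$ an {\it expansion} of~$t$ if one goes from $t$ to~$t'$ by finitely many steps, each of which replaces a subterm $\LD a{\LD bc}$ with $\LD{\LD ab}{\LD ac}$.

\begin{prop}\cite{Dfb, Dgd}\label{P:Confluence}
Two LD-equivalent terms have a common expansion.
\end{prop}

The group $\Bi$ is an LD-system for the operation
\begin{equation}\label{E:Bracket}
\LD\beta\gamma=\beta\cdot\partial\gamma\cdot\s1\cdot\partial\beta\inv .
\end{equation}
We denote by $\beta(t)$ the value of the term~$t$ when every variable is given the value~$1$. The braids~$\beta(t)$ are called {\it special}.

\begin{prop}\cite{Dfb, Dgd}\label{P:OneVariable}
For all terms $t,t'$, we have $t^\dag\equiv t'^\dag$ if and only if $\beta(t)=\beta(t')$.
\end{prop}

\subsection{Positivity}

A braid is {\it $\s1$-positive} if it has an expression that contains $\s1$ and not~$\s1\inv$. We let braids act on the free group with basis $z_1,z_2,\dots$ by Artin's automorphisms: $\s i$ maps $z_i$ to $z_iz_{i+1}z_i\inv$, maps $z_{i+1}$ to~$z_i$, and fixes the other generators.

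\begin{prop}\cite{Dfb, Lar, Dgr}\label{P:Positive}
(i) A $\s1$-positive braid does not fix~$z_1$.

(ii) If $\beta$ lies in~$B_n$, then $\beta$ is $\s1$-positive, or $\beta\inv$ is $\s1$-positive, or $\beta$ lies in the subgroup generated by $\s2,\dots,\s{n-1}$.
\end{prop}

Every element of $\partial\Bi$ fixes~$z_1$. It follows that $\partial\Bi$ is exactly the stabilizer of~$z_1$, that it contains no $\s1$-positive braid, and that
\begin{equation}\label{E:Parabolic}
B_n\cap\partial\Bi=\langle\s2,\dots,\s{n-1}\rangle .
\end{equation}

\section{Marked braids}\label{S:Marked}

In this section we construct a group in which terms can be evaluated without any loss of information.

\subsection{The group $G$}

\begin{defi}
We denote by $\cA$ the set of left cosets $[\beta]=\beta\,\partial\Bi$. The group $\Bi$ acts on $\cA$ by left translation, hence on the free group with basis $\cA\times\NN$. The group~$G$ of {\it marked braids} is the semidirect product of this free group by~$\Bi$. We write $y_j$ for the basis element $([1],j)$.
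\end{defi}

Thus $\beta y_j\beta\inv$ is the basis element $([\beta],j)$, and $y_j$ commutes with~$\s k$ for $k\ge2$. Geometrically, a coset is an arc from the boundary of the disk to a puncture, and $([\beta],j)$ is that arc marked with the variable~$x_j$.

The shift $\partial$ will not be extended to~$G$. Instead we evaluate each term at every level. Put $\delta_1=1$ and $\delta_i=\s{i-1}\cdots\s2\s1$ for $i\ge2$.

\begin{defi}\label{D:Eval}
For $t$ a term and $i\ge1$, we define $\ev_i(t)$ in~$G$ by
\begin{equation}\label{E:Eval}
\ev_i(x_j)=\delta_i\,y_j\,\delta_i\inv,\qquad
\ev_i(\LD ab)=\ev_i(a)\cdot\ev_{i+1}(b)\cdot\s i\cdot\ev_{i+1}(a)\inv .
\end{equation}
\end{defi}

\begin{lemm}\label{L:Invariance}
If $t\equiv t'$ holds, then we have $\ev_i(t)=\ev_i(t')$ for every~$i$.
\end{lemm}

\begin{proof}
We first check that $\ev_k(t)$ commutes with~$\s i$ for $k\ge i+2$. The braid relations give $\s i\delta_k=\delta_k\s{i+1}$, and $\s{i+1}$ commutes with~$y_j$. This settles the case of a variable. The general case follows by induction, because $\s k$ commutes with~$\s i$.

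The sequence $(\ev_i(\LD ab))_i$ depends only on the corresponding sequences for $a$ and~$b$. So it suffices to compare the two sides of~(LD). Write $a_i$ for $\ev_i(a)$, and similarly for $b$ and~$c$. Using the commutation above, we find
\begin{align*}
\ev_i(\LD a{\LD bc})
&=a_i\,b_{i+1}\,c_{i+2}\,\s{i+1}\,b_{i+2}\inv\,\s i\,a_{i+1}\inv\\
&=a_i\,b_{i+1}\,c_{i+2}\cdot\s{i+1}\s i\cdot b_{i+2}\inv\,a_{i+1}\inv,\\
\ev_i(\LD{\LD ab}{\LD ac})
&=a_i\,b_{i+1}\,\s i\,c_{i+2}\,\s{i+1}\,a_{i+2}\inv\,\s i\,a_{i+2}\,\s{i+1}\inv\,b_{i+2}\inv\,a_{i+1}\inv\\
&=a_i\,b_{i+1}\,c_{i+2}\cdot\s i\s{i+1}\s i\s{i+1}\inv\cdot b_{i+2}\inv\,a_{i+1}\inv .
\end{align*}
The two values agree by the braid relation.
\end{proof}

\subsection{Counting marks}

Every element $g$ of~$G$ has a unique expression $g=W\beta$, with $W$ in the free group and $\beta$ in~$\Bi$. We call $\beta$ the {\it braid part} of~$g$. We denote by $d(g)$ the image of~$W$ in the free abelian group $\ZZ[\cA\times\NN]$. Then we have $d(gg')=d(g)+\beta\cdot d(g')$. We say that a coset~$A$ {\it occurs} in an element of $\ZZ[\cA\times\NN]$ if some pair $(A,j)$ has a nonzero coefficient there.

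The braid part of $\ev_i(t)$ is $\partial^{i-1}\beta(t)$. We denote it by $\beta_i(t)$, and we put $d_i(t)=d(\ev_i(t))$. Then \eqref{E:Eval} gives $d_i(x_j)=([\delta_i],j)$ and
\begin{equation}\label{E:Marks}
d_i(\LD ab)=d_i(a)+\beta_i(a)\cdot d_{i+1}(b)-\beta_i(\LD ab)\cdot d_{i+1}(a).
\end{equation}

To control cancellations in this sum, we order the cosets. Declare $[\beta]<[\beta']$ when $\beta\inv\beta'$ is $\s1$-positive. This does not depend on the representatives. The relation is transitive and invariant under~$\Bi$, and it is irreflexive by Proposition~\ref{P:Positive}. For $t$ a term, we put
$$\theta_i(t)=[\beta_i(t)\,\delta_i].$$
Both $\beta_i(t)$ and $\theta_i(t)$ depend only on the skeleton of~$t$.

\begin{lemm}\label{L:Order}
The following hold for every $i\ge1$ and all terms $a,b,t$.

(i) If $A\ge[\delta_{i+1}]$, then $\beta_i(t)\cdot A>\theta_i(t)$.

(ii) We have $\theta_i(\LD ab)=\beta_i(a)\cdot\theta_{i+1}(b)$.

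(iii) We have $\theta_i(t)\ge[\delta_i]$ and $\theta_i(\LD ab)>\theta_i(a)$.

(iv) Every coset that occurs in $d_i(t)$ is at least $[\delta_i]$.
\end{lemm}

\begin{proof}
(i) The relation $\s k\inv\s{k+1}\s k=\s{k+1}\s k\s{k+1}\inv$ and an induction on~$i$ give
$$\delta_i\inv\delta_{i+1}=\delta_i\inv\s i\delta_i=(\s i\cdots\s2)\,\s1\,(\s i\cdots\s2)\inv .$$
Hence we have $[\delta_i]<[\delta_{i+1}]\le A$. We then translate by~$\beta_i(t)$.

(ii) The braid $\beta_{i+1}(a)$ involves only generators $\s k$ with $k\ge i+1$. So it commutes with~$\delta_i$ and lies in $\partial\Bi$. We deduce
$$\theta_i(\LD ab)=[\beta_i(a)\,\beta_{i+1}(b)\,\s i\,\beta_{i+1}(a)\inv\delta_i]
=[\beta_i(a)\,\beta_{i+1}(b)\,\delta_{i+1}].$$

(iii) We use induction on terms, for all $i$ at once. For a variable, $\theta_i$ is~$[\delta_i]$. If the first inequality holds for $a$ and~$b$, then (i) and (ii) give $\theta_i(\LD ab)>\theta_i(a)\ge[\delta_i]$.

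(iv) We use induction again, and look at the three summands of~\eqref{E:Marks}. The induction hypothesis applies directly to the first one. By the induction hypothesis and~(i), the cosets in the second and third ones are larger than $\theta_i(a)$ and $\theta_i(\LD ab)$ respectively. By~(iii), they are larger than~$[\delta_i]$.
\end{proof}

The next lemma says that the leftmost place where two terms disagree leaves a mark that nothing can cancel.

\begin{lemm}\label{L:Clash}
Assume that $t,t'$ are distinct terms with the same skeleton. Then, for every~$i$, some coset $A\le\theta_i(t)$ occurs in $d_i(t)-d_i(t')$.
\end{lemm}

\begin{proof}
We use induction on the skeleton. If $t$ and $t'$ are variables, we take $A=[\delta_i]$. Otherwise write $t=\LD ab$ and $t'=\LD{a'}{b'}$. By~\eqref{E:Marks}, the difference $d_i(t)-d_i(t')$ is
$$\bigl(d_i(a)-d_i(a')\bigr)+\beta_i(a)\cdot\bigl(d_{i+1}(b)-d_{i+1}(b')\bigr)-\beta_i(t)\cdot\bigl(d_{i+1}(a)-d_{i+1}(a')\bigr).$$

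Assume first $a\ne a'$. By induction, some $A\le\theta_i(a)$ occurs in the first summand. By Lemma~\ref{L:Order}, every coset in the other two summands is strictly larger than $\theta_i(a)$. So $A$ occurs in the sum, and we have $A\le\theta_i(a)<\theta_i(t)$.

Assume now $a=a'$, hence $b\ne b'$. Only the second summand remains. By induction, it contains a coset $\beta_i(a)\cdot A'$ with $A'\le\theta_{i+1}(b)$. By Lemma~\ref{L:Order}(ii), this coset is at most $\theta_i(t)$.
\end{proof}

\begin{prop}\label{P:Faithful}
For all terms $t,t'$, the following are equivalent:

(i) We have $t\equiv t'$;

(ii) We have $\ev_1(t)=\ev_1(t')$;

(iii) We have $\beta(t)=\beta(t')$ and $d_1(t)=d_1(t')$.
\end{prop}

\begin{proof}
Lemma~\ref{L:Invariance} shows that (i) implies~(ii), and (ii) clearly implies~(iii). Assume~(iii). By Propositions~\ref{P:OneVariable} and~\ref{P:Confluence}, the skeletons $t^\dag$ and $t'^\dag$ have a common expansion. Whether an expansion step applies does not depend on the names of the variables. So we can perform the same steps on $t$ and~$t'$, and we obtain terms $u\equiv t$ and $u'\equiv t'$ with the same skeleton. Lemma~\ref{L:Invariance} gives $d_1(u)=d_1(t)=d_1(t')=d_1(u')$. Then Lemma~\ref{L:Clash} forces $u=u'$, whence $t\equiv t'$.
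\end{proof}

\begin{exam}\label{X:Rack}
The terms $\LD{\LD{x_1}{x_1}}{\LD{x_2}{x_3}}$ and $\LD{\LD{x_1}{x_2}}{\LD{x_1}{x_3}}$ have the same skeleton, hence the same braid. They also take the same value in every group with the operation $\LD xy=xyx\inv$. Yet Lemma~\ref{L:Clash} shows that they are not LD-equivalent.
\end{exam}

\section{A linear representation}\label{S:Linear}

Condition~(iii) of Proposition~\ref{P:Faithful} involves sums with exponentially many summands. We now replace it with an equality between two matrices of small size.

\subsection{Marks as Dehn twists}

Fix $n\ge4$ and $r\ge1$. Let $G_{n,r}$ be the subgroup of~$G$ generated by $B_n$ and $y_1,\dots,y_r$. If $\cA_n$ denotes the set of cosets $[\beta]$ with $\beta$ in~$B_n$, then $G_{n,r}$ is the semidirect product of the free group on $\cA_n\times\{1,\dots,r\}$ by~$B_n$. An induction on~\eqref{E:Eval} shows that, if $t$ has height~$h$ and its variables are among $x_1,\dots,x_r$, then $\ev_i(t)$ lies in $G_{n,r}$ whenever $i+h\le n$.

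\begin{lemm}\label{L:Universal}
Let $f:B_n\to H$ be a group homomorphism, and let $Y_1,\dots,Y_r$ be elements of~$H$ that commute with $f(\s2),\dots,f(\s{n-1})$. Then $f$ extends to a homomorphism of $G_{n,r}$ to~$H$ that maps $y_j$ to~$Y_j$.
\end{lemm}

\begin{proof}
Map $([\beta],j)$ to $f(\beta)Y_jf(\beta)\inv$. This is well defined by~\eqref{E:Parabolic}, and it is compatible with the action of~$B_n$.
\end{proof}

Let $\Bh_n$ be the braid group on $n+1$ strands, with generators numbered $\s0,\s1,\dots,\s{n-1}$, so that it includes~$B_n$. We view it as the mapping class group of a disk with punctures $0,1,\dots,n$, whose fundamental group is free on $z_0,\dots,z_n$. The braid $\s0^2$ is the Dehn twist about a curve that surrounds the punctures $0$ and~$1$ and represents $z_0z_1$. For $A=[\beta]$ with $\beta$ in~$B_n$, put
$$T_A=\beta\,\s0^2\,\beta\inv .$$
By~\eqref{E:Parabolic}, this depends only on~$A$. It is again a Dehn twist about a curve that surrounds two punctures.

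\begin{lemm}\label{L:Curves}
Distinct cosets in~$\cA_n$ give twists about non-isotopic curves. In particular, a braid of~$B_n$ commutes with~$\s0^2$ if and only if it lies in $\partial\Bi$.
\end{lemm}

\begin{proof}
The curve of $T_{[\beta]}$, oriented as the boundary of the disk it encloses, represents the conjugacy class of $z_0\,\beta(z_1)$. The element $\beta(z_1)$ does not involve~$z_0$. So $z_0\,\beta(z_1)$ is cyclically reduced and contains a single letter~$z_0$, and its conjugacy class determines $\beta(z_1)$. As the stabilizer of~$z_1$ is $\partial\Bi$, it determines~$[\beta]$. The second statement follows, since a Dehn twist determines its curve.
\end{proof}

We need the following case of a theorem of Koberda.

\begin{prop}\cite{Kob}\label{P:Koberda}
Let $T_1,\dots,T_k$ be Dehn twists about pairwise non-isotopic essential curves on a hyperbolic surface of finite type. For every large enough~$M$, the elements $T_1^M,\dots,T_k^M$ are the standard generators of a right-angled Artin group.
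\end{prop}

In particular, a word in these powers is nontrivial as soon as one of them has a nonzero exponent sum.

For $m=(m_1,\dots,m_r)$ a sequence of nonnegative integers, Lemma~\ref{L:Universal} gives a homomorphism $\varphi_m:G_{n,r}\to\Bh_n$ that is the identity on~$B_n$ and maps $y_j$ to $\s0^{2m_j}$.

\begin{lemm}\label{L:Separation}
Let $g$ be an element of $G_{n,r}$. If the braid part of~$g$ is not~$1$, or if $d(g)$ is not~$0$, then we have $\varphi_m(g)\ne1$ for some~$m$.
\end{lemm}

\begin{proof}
If the braid part is not~$1$, take $m=0$. Otherwise $g$ is a word in finitely many basis elements, and one of them, say $(A_0,j_0)$, has a nonzero exponent sum. Take $m_{j_0}=M$, and $m_j=0$ for $j\ne j_0$. Then $\varphi_m$ maps $(A,j_0)$ to $T_A^M$ and kills the other basis elements. So $\varphi_m(g)$ is a word in finitely many powers~$T_A^M$, in which $T_{A_0}^M$ has a nonzero exponent sum.

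Collapse the boundary of the disk to a puncture. On the resulting sphere with $n+2$ punctures our curves are essential, and they are pairwise non-isotopic by Lemma~\ref{L:Curves}. For large~$M$, Proposition~\ref{P:Koberda} shows that $\varphi_m(g)$ is nontrivial there, hence nontrivial in~$\Bh_n$.
\end{proof}

\subsection{Generic marks}

We have no need for a bound on the integer~$M$ above, because all the maps $\varphi_m$ are specializations of a single representation. Put $D=n(n+1)/2$ and $\Lambda=\ZZ[q^{\pm1},\kappa^{\pm1}]$.

\begin{prop}\cite{Big, Kra}\label{P:LK}
The Lawrence--Krammer representation $\rho:\Bh_n\to\GL_D(\Lambda)$ is faithful.
\end{prop}

The entries of the matrices $\rho(\s i)$ are given by closed formulas in~\cite{Kra}. They have bounded coefficients and degree $O(n)$, so they can be written down in time polynomial in~$n$.

\begin{defi}
Let $u_{j,k}$, for $1\le j\le r$ and $0\le k<D$, be new indeterminates, and put
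$$Y_j=\sum_{k=0}^{D-1}u_{j,k}\,\rho(\s0)^k .$$
Let $R$ be the ring obtained from $\Lambda[u_{j,k}]$ by inverting the determinants of the~$Y_j$. We denote by $\Phi:G_{n,r}\to\GL_D(R)$ the homomorphism that extends~$\rho$ on~$B_n$ and maps $y_j$ to~$Y_j$.
\end{defi}

The determinant of~$Y_j$ is a nonzero polynomial, as $Y_j$ specializes to the identity matrix. So $R$ is an integral domain. The matrix $Y_j$ commutes with $\rho(\s k)$ for $k\ge2$, so $\Phi$ exists by Lemma~\ref{L:Universal}.

\begin{prop}\label{P:Matrix}
Let $t,t'$ be terms of height less than~$n$ in the variables $x_1,\dots,x_r$. Then $t\equiv t'$ holds if and only if the matrices $\Phi(\ev_1(t))$ and $\Phi(\ev_1(t'))$ are equal.
\end{prop}

\begin{proof}
Put $g=\ev_1(t)\,\ev_1(t')\inv$. If $t\equiv t'$ holds, we have $g=1$ by Lemma~\ref{L:Invariance}.

Assume that $t\equiv t'$ fails. By Proposition~\ref{P:Faithful}, either the braid part of~$g$ is not~$1$, or it is~$1$ and $d(g)=d_1(t)-d_1(t')$ is not~$0$. By Lemma~\ref{L:Separation}, we have $\varphi_m(g)\ne1$ for some~$m$. By the Cayley--Hamilton theorem, there are elements $c_{j,k}$ of~$\Lambda$ satisfying
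$$\rho(\s0)^{2m_j}=\sum_{k=0}^{D-1}c_{j,k}\,\rho(\s0)^k .$$
The substitution $u_{j,k}\mapsto c_{j,k}$ sends $\det Y_j$ to a unit of~$\Lambda$, so it defines a ring homomorphism of~$R$ to~$\Lambda$. It transforms $\Phi$ into $\rho\circ\varphi_m$. As $\rho$ is faithful, it transforms $\Phi(g)$ into a matrix other than the identity. Hence $\Phi(g)$ is not the identity.
\end{proof}

\section{The algorithm}\label{S:Algorithm}

\subsection{Identity testing}

An {\it arithmetic circuit} computes a polynomial with integer coefficients, starting from indeterminates and the constant~$1$ and using additions, subtractions and multiplications. Its degree may be exponential in its size. Nevertheless, evaluating at random integers modulo a random integer gives the following result.

\begin{prop}\cite{IbM}\label{P:PIT}
Deciding whether an arithmetic circuit computes the zero polynomial belongs to $\coRP$.
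\end{prop}

We use it in the following form. A {\it matrix program} starts from invertible $D\times D$ matrices, whose entries are given as quotients of arithmetic circuits with nonzero denominators. Each of its instructions multiplies two matrices already computed, or inverts one.

\begin{lemm}\label{L:Programs}
Given a matrix program and a list of pairs of matrices it computes, deciding whether the two matrices of every pair are equal belongs to $\coRP$.
\end{lemm}

\begin{proof}
Represent every scalar by two gates, a numerator and a denominator. A sum, a difference, a product or a quotient of two scalars then costs at most four new gates. Determinants, and therefore adjugate matrices, can be computed without division by a number of operations polynomial in~$D$ \cite{Ber}. So each instruction costs polynomially many gates. We divide only by determinants of invertible matrices, so no denominator is the zero polynomial.

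Two entries $P/Q$ and $P'/Q'$ are equal if and only if $PQ'-P'Q$ is zero. Finitely many polynomials with integer coefficients are all zero if and only if the sum of their squares is zero. We apply Proposition~\ref{P:PIT} to that sum.
\end{proof}

\subsection{The word problem}

A {\it term circuit} of size~$s$ is a list of $s$ gates, each of which is a variable or has the form $\LD ab$ for earlier gates $a,b$. Every gate defines a term of height less than~$s$. A term written in the ordinary way is a special case. The following is part~(i) of the main theorem.

\begin{prop}\label{P:Main}
Deciding whether two gates of a term circuit define LD-equivalent terms belongs to $\coRP$.
\end{prop}

\begin{proof}
Let $s$ be the size of the circuit. After renaming, the variables are $x_1,\dots,x_r$ with $r\le s$. Put $n=\max(s,4)$, so that $D$ is $O(s^2)$.

We build a matrix program whose initial matrices are $\rho(\s1),\dots,\rho(\s{n-1})$ and $Y_1,\dots,Y_r$. Their entries are quotients of circuits of polynomial size. The program first computes $\rho(\delta_1),\dots,\rho(\delta_n)$. Then it goes through the gates in order. For a gate~$t$ of height~$h$, it computes $\Phi(\ev_i(t))$ for all $i\le n-h$ by means of~\eqref{E:Eval}. If $t$ is $\LD ab$, then $a$ and $b$ have height at most $h-1$, so their values at the levels $i$ and $i+1$ are already available.

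Each value costs at most four instructions, so the program has $O(s^2)$ instructions. It is constructed in polynomial time. We conclude using Proposition~\ref{P:Matrix} and Lemma~\ref{L:Programs}.
\end{proof}

The standard inclusions between complexity classes now give:

\begin{coro}
The word problem for \textup{(LD)} can be solved deterministically in polynomial space, and it has Boolean circuits of polynomial size. An identity that does not follow from \textup{(LD)} has a refutation of polynomial length that can be checked in polynomial time.
\end{coro}

\begin{rema}
By \cite{Lav}, a nontrivial elementary embedding of a rank~$V_\lambda$ into itself, with $\lambda$ a limit ordinal, generates a free LD-system under application; see \cite{CHMT} for recent developments. So Proposition~\ref{P:Main} also decides the equality of two iterates of such an embedding.
\end{rema}

\section{Special braids and special parenthesized braids}\label{S:Special}

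\subsection{The augmented laws}

An {\it ALD-system} is an LD-system with a second operation~$\circ$ that satisfies
\begin{equation}\label{E:ALD}
\LD{(x\circ y)}z=\LD x{\LD yz},\qquad \LD x{y\circ z}=\LD xy\circ\LD xz .
\end{equation}
By \cite{Dpb}, the group $\Bs$ is an ALD-system, the bracket being given by~\eqref{E:Bracket} and the second operation by $x\circ y=x\cdot\partial y\cdot a_1$. A parenthesized braid is {\it special} if it is obtained from~$1$ by these two operations. By \cite{Dfa}, the special parenthesized braids form a free ALD-system on one generator.

One should not expect to handle arbitrary compressed words in~$\Bs$, because $\Bs$ includes Thompson's group~$F$, whose compressed word problem is $\mathsf{PSPACE}$-complete \cite{BFLW}. We use instead the coloured trees of \cite{Dpb, Dfa}, which separate the two operations. This gives part~(ii) of the main theorem.

\begin{prop}
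Deciding whether two terms in the operations $\LD{}{\ }$ and $\circ$, in any number of variables, are ALD-equivalent belongs to $\coRP$. So does deciding whether two such terms define the same special parenthesized braid.
\end{prop}

\begin{proof}
Let $S$ be the free LD-system on the variables. For $c$ in~$S$, the left translation $L_c:y\mapsto\LD cy$ is an endomorphism of~$S$. Consider finite binary trees whose leaves are coloured by elements of~$S$. If $\ct$ has the colours $c_1,\dots,c_p$ from left to right, put $L_{\ct}=L_{c_1}\cdots L_{c_p}$. Let $\ct\circ\ct'$ be the tree with subtrees $\ct$ and~$\ct'$, and let $\LD{\ct}{\ct'}$ be obtained by applying $L_{\ct}$ to every colour of~$\ct'$.

The laws~\eqref{E:ALD} are clear. The law (LD) follows from the relation $L_{f(c)}f=fL_c$, which holds for every endomorphism~$f$ of~$S$. So every term evaluates to a coloured tree, and equivalent terms give the same tree. Conversely, an induction using~\eqref{E:ALD} shows that a term is equivalent to the $\circ$-product of the colours of its tree, parenthesized according to that tree. Hence two terms are ALD-equivalent if and only if their trees have the same shape and the same colours.

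The tree of a term with $\ell$ leaves has at most $\ell$ leaves. Its colours are computed by a term circuit, in which a subterm $\LD ab$ contributes at most $\ell_a\ell_b$ gates, where $\ell_a$ and $\ell_b$ are the numbers of leaves of $a$ and~$b$. The total is at most~$\ell^2$. So we compare the shapes directly, and we compare all the colours at once as in the proof of Proposition~\ref{P:Main}.

For the last statement, we replace every variable with~$x_1$ and use the freeness result of \cite{Dfa}.
\end{proof}

\subsection{Recognizing special braids}

Braid words act on finite sequences of braids by the colouring rule
$$(\dots,c_i,c_{i+1},\dots)\act\s i=(\dots,\LD{c_i}{c_{i+1}},c_i,\dots).$$
This map is injective, and $\s i\inv$ acts by its partial inverse. For a sequence~$c$ of length~$n$, put $\Pi(c)=c_1\cdot\partial c_2\cdots\partial^{n-1}c_n$. The following facts come from \cite{Dgd}; see also \cite[Section~3]{Dpb}.

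\begin{prop}\label{P:Colours}
(i) If $c\act w$ is defined, then $\Pi(c\act w)$ is the product of $\Pi(c)$ by the braid that $w$ represents.

(ii) If $(1,\dots,1)\act w$ is defined, then all its entries are special.

(iii) A sequence $c$ of special braids of a given length is determined by $\Pi(c)$.
\end{prop}

Colouring a word of length~$\ell$ may produce colours whose expressions have a length exponential in~$\ell$. Once again, they need not be written down. The following is part~(iii) of the main theorem.

\begin{prop}
Deciding whether a braid word represents a special braid belongs to $\coRP$.
\end{prop}

\begin{proof}
Let $w$ be a word of length~$\ell$ that represents a braid~$\beta$ of~$B_n$. The full twist~$\Delta^2$ is central in~$B_n$, and each $\s i\inv\Delta^2$ has a positive expression of length less than~$n^2$. So we obtain in polynomial time two positive words $u,v$, of length at most $\ell n^2$, such that $uv\inv$ represents~$\beta$. We claim that $\beta$ is special if and only if
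\begin{equation}\label{E:Test}
(1,1,\dots,1)\act u=(\beta,1,\dots,1)\act v .
\end{equation}
Both sides are defined, as $u$ and $v$ are positive.

If $\beta$ is special, both sides are sequences of special braids. They have the same image under~$\Pi$ by Proposition~\ref{P:Colours}(i), so they are equal by~(iii). Conversely, \eqref{E:Test} means that $(1,\dots,1)\act uv\inv$ is defined and equal to $(\beta,1,\dots,1)$. Then $\beta$ is special by~(ii).

The entries in~\eqref{E:Test} are computed from $1$ and~$\beta$ by a term circuit with one bracket gate for each letter of $u$ and~$v$. Put $N=n+\ell n^2$. For every gate~$c$ of height~$h$ and every $i\le\ell n^2-h$, the braid $\partial^ic$ lies in~$B_N$, and we compute its Lawrence--Krammer matrix. For the input gate~$\beta$, we multiply the matrices of the letters of $\partial^iw$. For the other gates we use
$$\partial^i(\LD ab)=\partial^ia\cdot\partial^{i+1}b\cdot\s{i+1}\cdot\partial^{i+1}a\inv .$$
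This is a matrix program of polynomial size. By Proposition~\ref{P:LK} and Lemma~\ref{L:Programs}, testing~\eqref{E:Test} belongs to $\coRP$.
\end{proof}

\section{Further questions}\label{S:Questions}

Randomness is used only in Proposition~\ref{P:PIT}. So a deterministic polynomial time identity test for arithmetic circuits would make all our algorithms deterministic. The circuits that occur here are very particular, and a direct argument may exist.

\begin{ques}
Can the word problem for \textup{(LD)} be solved in deterministic polynomial time?
\end{ques}

The free LD-system on one generator is linearly ordered by iterated left division, and this order is the restriction of the braid ordering to special braids. Our method tests equalities between matrices, and it gives no information on which of two inequivalent terms is the smaller.

\begin{ques}
Can two terms in one variable be compared in randomized polynomial time?
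\end{ques}

\end{document}
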